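\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Id}{Id}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ddb}{i\partial\bar\partial}

\begin{document}
\begin{center}
\Large{\bf The higher K-energies and the Liouville action are unbounded in every K\"ahler class}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that in complex dimension at least two the higher K-energies of Bando and Mabuchi, the K\"ahler Liouville action and the logarithm of the holomorphic analytic torsion take all real values in every K\"ahler class. In a polarised class the same holds for the coefficients $S_2,\dots,S_{n+1}$ of the determinantal partition function.
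\end{abstract}

\section{Introduction}

Canonical metrics are usually found as critical points of a functional, and much of what is known about them comes from the fact that they are absolute minima. The model case is the K-energy of Mabuchi \cite{Mab}, which is minimised by K\"ahler-Einstein metrics according to Bando and Mabuchi \cite{BM2}. The K-energy is built from the first Chern form, and every other characteristic form gives a functional of the same kind \cite{Tia}. From $c_1^2$ one obtains the functional $E_1$ of Chen and Tian \cite{CT}. Song and Weinkove \cite{SW} proved that it is bounded below in the anticanonical class of a K\"ahler-Einstein Fano manifold, and Pali \cite{Pal} showed that in the anticanonical class it equals twice the K-energy plus a square, up to a constant. From the Chern forms $c_k$, $2\le k\le n$, one obtains the higher K-energies $M_k$, introduced by Bando and Mabuchi in 1986 \cite{BM1}. Metrics with harmonic $k$-th Chern form are critical for $M_k$. Weinkove \cite{Wei} related $M_2$ to Donaldson's functional on the tangent bundle. Westrich \cite{Wes} studied the boundedness of $M_k$ on spaces of Bergman metrics, and Paul \cite{Pau} studied related higher energies there. To our knowledge it has not been decided whether $M_k$ can be bounded below on a whole K\"ahler class.

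The same problem appears in spectral geometry. On a Riemann surface the variation of the determinant of the Laplacian is given by the Liouville action, and Osgood, Phillips and Sarnak \cite{OPS} proved that the determinant is maximal at constant curvature among conformal metrics of fixed area. There are two generalisations to dimension $n$. One is the holomorphic analytic torsion, regarded as a function of the K\"ahler metric (see M\"uller and Wendland \cite{MW}). The other is due to Klevtsov \cite{Kle} and Eum \cite{Eum}. The logarithm of the Gram determinant of $H^0(X,L^p)$ has an expansion in $p$ whose coefficients are functionals $S_j$. Here $S_1$ is the K-energy, $S_2$ is the K\"ahler Liouville action, and $S_j$ is an integral of a curvature polynomial once $j\ge n+2$. Eum observed that the critical point equations of the $S_j$ fit the formal picture of geometric invariant theory except that convexity is missing, and he computed the second variation of $S_2$ with this problem in view. At a flat metric that second variation is positive. Our main result shows that all these functionals nevertheless fail to have a global extremum.

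\begin{theorem}\label{main}
Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n\ge 2$. Each of the following functionals takes every real value on the K\"ahler metrics in the class $[\omega]$.
\\
$(a)$ The higher K-energy $M_k$, for $2\le k\le n$.
\\
$(b)$ The Liouville action $S_2$ and, if the class is polarised, the functional $S_j$ for $3\le j\le n+1$.
\\
$(c)$ The logarithm of the holomorphic analytic torsion of any fixed Hermitian holomorphic vector bundle of positive rank.
\end{theorem}

In particular none of these functionals is convex or concave along any system of smooth paths joining a critical metric to all other metrics. This applies already to the Fubini-Study metric and to flat metrics. We make no claim about the local functionals $S_j$ with $j\ge n+2$.

We derive Theorem \ref{main} from a numerical criterion. Let $\Phi$ be a real polynomial in the power sums $p_r(R)=\tr R^r$, homogeneous of degree $k$ in the matrix $R$. Let $\Phi_c(y)$ be the polynomial obtained from $\Phi$ by the substitution $p_r=c\,((1+y)^r-y^r)$. For integers $1\le c\le m$ with $k\le m+1$, and for $0<\varepsilon<1$, put
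\begin{equation}\label{sigma}
\sigma_\Phi(m,c,\varepsilon):=[y^{m-c}]\;\frac{\Phi_c(y)\,(y+\varepsilon)^{m+1-k}}{(1+y)^c},
\end{equation}
where $[y^q]$ denotes the Taylor coefficient of $y^q$. The energy $E_\Phi$ of $\Phi$ and the local functionals $B_Q$ are defined in Section 2.

\begin{theorem}\label{crit}
Let $k\ge 2$ and suppose that $\sigma_\Phi(m,c,\varepsilon)<0$ for some $m,c,\varepsilon$ as above. Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n\ge m$ and let $Q$ be any local invariant of weight $k-1$. Then there are K\"ahler potentials $\varphi_\lambda$, $\lambda\gg1$, supported in a prescribed ball, such that
$$
C^{-1}\omega\le\omega_{\varphi_\lambda}\le C\omega,\qquad \|\varphi_\lambda\|_{C^l}=O(\lambda^{l-2})\quad\mbox{for all }l\ge0,
$$
and
$$
\lim_{\lambda\to\infty}\lambda^{2-2k}\,(E_\Phi+B_Q)(\varphi_\lambda)<0 .
$$
\end{theorem}

So the unboundedness cannot be removed by a local counterterm of the same order. The number $\sigma_\Phi$ is, up to a positive factor, the slope of $E_\Phi$ along a degeneration of an abelian variety with bounded curvature. A metric far out in this degeneration is periodic, so it can be repeated at a small scale inside any ball of $X$. The degeneration is a metric form of the deformation to the normal cone, which Ross and Thomas \cite{RT} used to test K-stability, and the slope is of the type of the invariants of Futaki \cite{Fut}. The passage from periodic functions to fine oscillations is the classical device of Morrey \cite{Mor}.

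\section{The functionals and their slopes}

We write $\omega_\varphi=\omega+\ddb\varphi$, and ${\cal P}_\omega$ for the convex set of smooth real functions $\varphi$ with $\omega_\varphi>0$. We denote by $g_\varphi$ the corresponding Hermitian metric on $T_X$. We put $\omega^{[p]}=\omega^p/p!$, with $\omega^{[p]}=0$ for $p<0$. For a Hermitian metric $g$ on $T_X$, let $R=R(g)$ be $i$ times its Chern curvature, so that $\tr R(g_\varphi)=\Ric(\omega_\varphi)$. Characteristic forms are polynomials in $R$, without factors of $2\pi$.

In this section we deduce Theorem \ref{main} from Theorem \ref{crit}. All our functionals are continuous along segments of ${\cal P}_\omega$, so it is enough to show that they are unbounded above and below. Since Theorem \ref{crit} applies to $(\Phi,Q)$ and to $(-\Phi,-Q)$, this holds for $E_\Phi+B_Q$ as soon as $\sigma_\Phi$ takes both signs with $m\le n$.
\\
\\
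{\bf The energy of a characteristic form.}
\\
Along a path of Hermitian metrics put $V=g^{-1}\dot g$ and $\Phi'(R;V)=\frac{d}{ds}\big|_{s=0}\Phi(R+sV)$. By Bott and Chern \cite{BC},
\begin{equation}\label{BC}
\frac{d}{dt}\Phi(R)=-\ddb\,\Phi'(R;V),
\end{equation}
and the integral of $\Phi'(R;V)$ along the path depends only on the end points, modulo the images of $\partial$ and $\bar\partial$. Let $1\le k\le n+1$. On the space of pairs $(\varphi,g)$ consider the one-form
\begin{equation}\label{oneform}
\int_X\Phi'(R;V)\wedge\omega_\varphi^{[n+1-k]}
-\int_X\dot\varphi\,\Big(\Phi(R)\wedge\omega_\varphi^{[n-k]}-\mu_\Phi\,\omega_\varphi^{[n]}\Big),
\end{equation}
where the cohomological constant $\mu_\Phi$ gives the last bracket integral zero. This form is closed. In the $g$ directions this is the statement just recalled, in the $\varphi$ directions it is an integration by parts, and the two mixed derivatives agree by \eqref{BC}. We define $E_\Phi(\varphi)$ as the integral of \eqref{oneform} from $(0,g_0)$ to $(\varphi,g_\varphi)$; compare \cite{Tia}. Up to positive factors, $E_{c_1}$ is the K-energy and $E_{c_1^2}$ is the functional $E_1$.

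A local invariant of weight $w\ge1$ is a real valued linear combination $Q$ of complete contractions of the curvature and its covariant derivatives, such that $Q(a\omega)=a^{-w}Q(\omega)$ for constants $a>0$. We allow $Q=0$, and we set
$$
B_Q(\varphi):=\int_XQ(\omega_\varphi)\,\omega_\varphi^{[n]}-\int_XQ(\omega)\,\omega^{[n]}.
$$
{\bf The higher K-energies.}
\\
Take $\Phi=c_k$ and a path of the form $(\varphi,g_\varphi)$. Then $V^i_j=\nabla_j\nabla^i\dot\varphi$ and
$$
c_k'(R;V)=\frac1{(k-1)!}\,\delta^{j_1\dots j_k}_{i_1\dots i_k}\,V^{i_1}_{j_1}\,R^{i_2}_{j_2}\wedge\dots\wedge R^{i_k}_{j_k}.
$$
By the Bianchi identity $\nabla_jR^i_l$ is symmetric in $j$ and $l$. Hence the first integral in \eqref{oneform} vanishes after an integration by parts. The second integral is the variation that defines $M_k$ in \cite{BM1}, so $M_k$ is a positive multiple of $E_{c_k}$; see also \cite{Wei}.

Under the substitution defining $\Phi_c$, the series $\sum_q c_qz^q$ becomes
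$$
\Big(\frac{1+z(1+y)}{1+zy}\Big)^c=\big(1+z-yz^2+O(y^2)\big)^c .
$$
Thus $\Phi_k(y)=1+O(y)$ and $\Phi_{k-1}(y)=-(k-1)y+O(y^2)$, which gives
$$
\sigma_{c_k}(k,k,\varepsilon)=\varepsilon>0,\qquad \sigma_{c_k}(k,k-1,\varepsilon)=-(k-1)\,\varepsilon<0 .
$$
This proves part $(a)$.
\\
\\
{\bf The Liouville action and the functionals $S_j$.}
\\
Suppose that $\omega$ is the curvature form of a line bundle $L$, and let $a_j$ be the coefficients in the expansion of the Bergman function of $L^p$. The functional $S_j$ is determined by $S_j(0)=0$ and
$$
\frac{d}{dt}S_j=\int_X\dot\varphi\,\big(\bar a_j+\Delta a_{j-1}-a_j\big)\,\omega_\varphi^{[n]},
$$
where $\bar a_j$ is the mean of $a_j$ and $\Delta=g^{i\bar l}\partial_i\partial_{\bar l}$ \cite[Theorem 1]{Eum}. In \cite[Section 3]{Eum} the same coefficients are computed from the anomaly formula of \cite{BGS} and from Finski's expansion of the torsion of $L^p$ \cite{Fin}, whose coefficients are integrals of universal polynomials in the curvature and its derivatives. In our notation the result is
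\begin{equation}\label{Sj}
S_j=E_{\Td_j}+B_{Q_j},
\end{equation}
where $\Td_j$ is the $j$-th Todd polynomial and $Q_j$ is a local invariant. We may take $Q_j$ of weight $j-1$. Indeed, replacing $(L,\omega,\varphi)$ by $(L^a,a\omega,a\varphi)$ multiplies $S_j$ and $E_{\Td_j}$ by $a^{n+1-j}$, and a local functional of weight $w$ by $a^{n-w}$. For $j=2$ the local term vanishes, because the total scalar curvature depends only on the class. So $S_2=E_{\Td_2}$, and this defines $S_2$ in every K\"ahler class.

For $\Phi=\Td_2=(3p_1^2-p_2)/24$ we have $\Phi_1(y)=(1-y)/12$. Therefore
$$
\sigma_{\Td_2}(2,1,\varepsilon)=\frac{1-2\varepsilon}{12},
$$
which takes both signs. The remaining cases of part $(b)$ follow from \eqref{Sj} and the next lemma with $m=j-1$.

\begin{lem}\label{todd}
For $m\ge2$ we have $\sigma_{\Td_{m+1}}(m,m,\varepsilon)>0$ and $\sigma_{\Td_{m+1}}(m,m-1,\varepsilon)<0$.
\end{lem}
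$Proof$. Let $T(z)=z/(1-e^{-z})$, and put $u_c=[z^{c+1}]\,T^c$ and $v_c=[z^{c+2}]\,T^c$ for $c\ge1$. Our substitution turns $\sum_q\Td_qz^q$ into $\big(T(z(1+y))/T(zy)\big)^c$, and $T(zy)=1+zy/2+O(y^2)$. Hence
$$
\sigma_{\Td_{m+1}}(m,m,\varepsilon)=u_m,\qquad
\sigma_{\Td_{m+1}}(m,m-1,\varepsilon)=2v_{m-1}-\frac{m-1}2\,u_{m-1}.
$$
The numbers $u_c$ and $v_c$ are the residues at $0$ of $z^{-2}(1-e^{-z})^{-c}$ and $z^{-3}(1-e^{-z})^{-c}$. Move the contour to the lines $z=x\pm i\pi$. On these lines $(1-e^{-z})^{-c}$ equals the bounded increasing function $w(x)=(1+e^{-x})^{-c}$. An integration by parts gives
$$
u_c=\int_\R\frac{w'(x)}{x^2+\pi^2}\,dx,\qquad
v_c=\int_\R\frac{x\,w'(x)}{(x^2+\pi^2)^2}\,dx .
$$
So $u_c>0$. Since $x/(x^2+\pi^2)\le1/(2\pi)$, we also get $2v_c\le u_c/\pi<c\,u_c/2$.\hfill$\Box$
\\
\\
{\bf The analytic torsion.}
\\
Let $(W,h_W)$ be a Hermitian holomorphic vector bundle. The Quillen metric on the determinant of its cohomology is the product of the $L^2$ metric and the analytic torsion. By Bismut, Gillet and Soul\'e \cite[Theorem 1.23]{BGS}, the logarithm of the ratio of the Quillen metrics of $\omega_\varphi$ and $\omega$ is a non-zero universal multiple of
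$$
\sum_{k=1}^{n+1}\int_0^1ds\int_X\Td_k'(R_s;V_s)\wedge\ch_{n+1-k}(W,h_W),
$$
computed along the path $g_{s\varphi}$. The term $k=n+1$ is $\mathrm{rk}(W)\,E_{\Td_{n+1}}(\varphi)$.

Let $\varphi_\lambda$ be given by Theorem \ref{crit} for $\Phi=\pm\Td_{n+1}$ and $Q=0$; both signs are allowed by Lemma \ref{todd}. The term $k=n+1$ then has exact order $\lambda^{2n}$, with either sign. Since $R_s=O(\lambda^2)$ and $V_s=O(1)$, the other terms are $O(\lambda^{2n-2})$. The $L^2$ norm of a Dolbeault class is the least norm of its representatives, so the $L^2$ metrics stay uniformly comparable. This proves part $(c)$.
\\
\\
{\bf The functionals of degree two.}
\\
In degree two the criterion is sharp, and the functionals which escape it are sums of squares on flat tori.

\begin{prop}
Let $n\ge2$ and $\Phi=a\,p_1^2+b\,p_2$. If $E_\Phi$ is bounded below in some K\"ahler class of some compact $n$-fold, then $b\ge0$ and $na+b\ge0$. Conversely, if these inequalities hold, then $E_\Phi\ge0$ on every flat torus of dimension $n$.
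\end{prop}
$Proof$. We have
$$
\sigma_\Phi(2,1,\varepsilon)=(a+b)(1-\varepsilon)+2b\varepsilon,\qquad
\sigma_\Phi(n,n,\varepsilon)=n(na+b)\,\varepsilon^{n-1}.
$$
The first claim follows from Theorem \ref{crit}, with $\varepsilon$ close to $1$.

On a flat torus write $g_\varphi=g_0e^U$ and $f=\tr U$. Integrate \eqref{oneform} first from $(0,g_0)$ to $(\varphi,g_0)$, which contributes nothing, and then along $g_s=g_0e^{sU}$. Since $\tr R_s=-s\,\ddb f$, we get
$$
E_{p_1^2}(\varphi)=\int_X|\bar\partial f|^2\,\omega_\varphi^{[n]} .
$$
This is the Ricci-flat form of the identity of \cite{Pal}; see also \cite{SW}. Donaldson's second variation formula \cite{Don} gives
$$
\frac d{ds}\int_X\tr(UR_s)\wedge\omega_\varphi^{[n-1]}=\int_X|\bar\partial U|^2_{g_s}\,\omega_\varphi^{[n]}\ge\frac1n\,E_{p_1^2}(\varphi).
$$
Integrating twice, and using $R_0=0$, we obtain $E_{p_2}\ge E_{p_1^2}/n$. Hence $E_\Phi\ge(a+b/n)E_{p_1^2}\ge0$.\hfill$\Box$

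\section{Proof of Theorem \ref{crit}}

{\bf A degenerating family on an abelian variety.}
\\
Let $A$ be an abelian variety of dimension $m$ and $L$ a very ample line bundle on $A$. Give $L$ a metric, locally $e^{-\psi}$, whose curvature $\omega=\ddb\psi$ is a flat K\"ahler form. Until the last step of the proof $\omega$ denotes this form. Choose sections $s_1,\dots,s_c$ of $L$ which cut out transversally a submanifold $Z$ of codimension $c$. Scale them so that $\|s\|^2:=\sum|s_i|^2e^{-\psi}\le1/2$.

Fix $0<\delta<\min(\varepsilon,1-\varepsilon)$. For $t\ge1$ define
$$
r=\log\big(\|s\|^2+e^{-t}\big)\in[-t,0],\qquad x=t+r,
$$
$$
\varphi_t=F(r),\qquad F(r)=\varepsilon r-\delta\log(1+t+r)-\delta\log(1-r).
$$
We have $\varepsilon-\delta\le F'\le\varepsilon+\delta$ and $F''=\delta(1+x)^{-2}+\delta(1-r)^{-2}>0$. Moreover $\omega+\ddb r=\ddb\log(\sum|s_i|^2+e^{\psi-t})\ge0$. Therefore
$$
\omega_t:=\omega_{\varphi_t}=(1-F')\,\omega+F'\,(\omega+\ddb r)+F''\,i\partial r\wedge\bar\partial r\ \ge\ (1-\varepsilon-\delta)\,\omega
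$$
is a K\"ahler form. Differentiating at a fixed point of $A$ we find
\begin{equation}\label{dot}
\dot\varphi_t=-\frac\delta{1+x}-F'(r)\,e^{-x}.
\end{equation}
Let $R_t$ and $V_t$ refer to the path $g_{\varphi_t}$. Since $\mu_\Phi=0$ on $A$, formula \eqref{oneform} reads
\begin{equation}\label{alpha}
\frac d{dt}E_\Phi(\varphi_t)=-\int_A\alpha_t,\qquad
\alpha_t:=\Phi(R_t-V_t)\wedge\frac{(\omega_t+\dot\varphi_t)^{m+1-k}}{(m+1-k)!},
\end{equation}
where only the component of top degree is integrated.

For a large constant $M$ and $t>2M$ we divide $A$ into the outer region $\{r\ge-M\}$, the inner region $\{x\le M\}$, and the neck between them.

On compact subsets of $A\setminus Z$, and so on the outer region, $\omega_t$ converges smoothly to a K\"ahler form and $\dot\varphi_t$ converges smoothly to $0$. The top component of $\alpha_t$ is linear in $(V_t,\dot\varphi_t)$, so it tends to $0$ there.

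Near $Z$ we use local coordinates $(z,s_1,\dots,s_c)$ and put $\xi=e^{t/2}s$. As $t\to\infty$, the changes of coordinates between the charts $(z,\xi)$ converge to those of the total space $N$ of the normal bundle $L^{\oplus c}|_Z$. In these charts $x=\log\big(1+|\xi|^2e^{-\psi(z,e^{-t/2}\xi)}\big)$ and
$$
\omega_t=\ddb\Big(\psi+\varepsilon x-\delta\log(1+x)-\delta\log\Big(1-\frac x{1+t}\Big)\Big).
$$
So $\omega_t$ converges smoothly on compact subsets of $N$ to
$$
\omega_\infty=\omega+\ddb\big(\varepsilon x-\delta\log(1+x)\big),\qquad x=\log(1+\|\xi\|^2),
$$
where $\omega$ now also denotes the pull-back of $\omega|_Z$. This form is K\"ahler. Indeed it dominates $(1-\varepsilon)\omega+(\varepsilon-\delta)(\omega+\ddb x)$, and $\omega+\ddb x$ is semipositive and positive on the fibres. By \eqref{dot}, $\dot\varphi_t$ converges in the same sense to $\tau-\varepsilon$, where
$$
\tau=\Big(\varepsilon-\frac\delta{1+x}\Big)(1-e^{-x}).
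$$
We write $R,V,\alpha$ for the limits of $R_t,V_t,\alpha_t$ on $N$.

On the neck we use quasi-coordinates, as for the cusp metrics of \cite{Kob}.

\begin{lem}\label{neck}
Put $\ell=\min(1+x,1-r)$. For all sufficiently large $M$ we have on the neck
$$
|\nabla^qR_t|\le C_q\quad(q\ge0),\qquad |\dot\varphi_t|+|V_t|\le C/\ell,
$$
and the neck has volume at most $C/M$. Norms and volume refer to $\omega_t$, and the constants depend neither on $t$ nor on $M$.
\end{lem}
$Proof$. Let $\tilde A\subset A\times\PP^{c-1}$ be the blow-up of $Z$, and let $\omega_{FS}$ be the Fubini-Study form $\ddb\log\sum|s_i|^2$ of the second factor. Then $\omega+\omega_{FS}$ is K\"ahler on $\tilde A$. Put $\rho=\log\|s\|^2$. Then $r=\log(e^\rho+e^{-t})$, so $\varphi_t=G(\rho)$ with $G=F\circ r$, and
\begin{equation}\label{neckmetric}
\omega_t=(1-G')\,\omega+G'\,\omega_{FS}+G''\,i\partial\rho\wedge\bar\partial\rho .
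\end{equation}
Cover the exceptional divisor by finitely many polydiscs, each relatively compact in a chart $(z,w)$ in which $\|s\|^2=|w|^2e^u$ with $u$ smooth. For $M$ large they cover the neck.

Fix a point $p=(z_0,w_0)$ of the neck and write $\ell=\ell(p)>M$. Since $\rho(p)\le r(p)\le1-\ell$, we have $|w_0|\le Ce^{-\ell/2}$. Consider the local biholomorphism
$$
(z,\eta)\longmapsto(z_0+z,\;w_0e^{\ell\eta}),\qquad|z|,|\eta|<\kappa,
$$
with $\kappa\le1/8$ small and fixed. On its domain $|w|\le Ce^{-\ell/4}$. Hence every derivative of $w$ in $\eta$ is bounded, and smooth tensors on $\tilde A$ pull back to tensors with bounded derivatives. For $M$ large we also have $|\rho-\rho(p)|\le\ell/2$ there, and the function $(\rho-\rho(p))/\ell$ has bounded derivatives of all orders.

Since $0<dr/d\rho<1$, the function $\min(1+x,1-r)$ stays between $\ell/2$ and $3\ell/2$ on this domain. There $dr/d\rho=1-e^{-x}\ge1/2$, and the higher derivatives of $r$ in $\rho$ are $O(e^{-\ell/2})$. It follows that
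$$
\frac{\varepsilon-\delta}2\le G'\le\varepsilon+\delta,\qquad G''\ge C^{-1}\ell^{-2},\qquad G^{(q)}=O(\ell^{-q})\quad(q\ge2).
$$
By \eqref{neckmetric}, the coefficients of $\omega_t$ in the coordinates $(z,\eta)$ have bounded derivatives of all orders. The first two terms of \eqref{neckmetric} together dominate $C^{-1}|dz|^2$. The last one dominates a fixed multiple of
$$
|\ell^{-1}\partial\rho|^2=|(1+wu_w)\,d\eta+\ell^{-1}\partial_zu|^2,
$$
and $|wu_w|\le1/2$ for $M$ large. So $\omega_t$ is uniformly equivalent to the Euclidean metric in $(z,\eta)$, and the curvature bounds follow.

By \eqref{dot}, the $q$-th derivative of $\dot\varphi_t$ in $\rho$ is $O(\ell^{-1-q})$. Hence $\dot\varphi_t$ and its derivatives in $(z,\eta)$ are $O(1/\ell)$, which bounds $V_t$.

Finally, the volume form of $\omega_t$ is at most $C\ell^{-2}|w|^{-2}$ times Lebesgue measure in $(z,w)$. For fixed $z$ and $\arg w$, the derivative of $r$ with respect to $\log|w|^2$ is bounded below on the neck. So the volume of the neck is at most
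$$
C\int_{M-t}^{-M}\big((1+t+r)^{-2}+(1-r)^{-2}\big)\,dr\le 2C/M .
$$
\hfill$\Box$

Together with the convergence on the two other regions, Lemma \ref{neck} has two consequences. Taking $M$ fixed, we see that
\begin{equation}\label{bounded}
\sup_{t\ge1}\ \sup_A|\nabla^qR_t|_{\omega_t}<\infty\qquad\mbox{for every }q\ge0 .
\end{equation}
Next, the estimates of the lemma pass to the limit on $N$, with $\ell=1+x$. Letting first $t\to\infty$ and then $M\to\infty$ in \eqref{alpha}, we get
\begin{equation}\label{limit}
\lim_{t\to\infty}\frac d{dt}E_\Phi(\varphi_t)=-\int_N\alpha,\qquad
\alpha=\Phi(R-V)\wedge\frac{(\omega_\infty+\tau-\varepsilon)^{m+1-k}}{(m+1-k)!}.
\end{equation}
{\bf The slope.}

\begin{lem}\label{slope}
We have $\displaystyle\ -\int_N\alpha=\frac{\sigma_\Phi(m,c,\varepsilon)}{(m+1-k)!}\int_A\omega^m$.
\end{lem}
$Proof$. We follow the proof of Bott's residue formula \cite{Bot} and check that the end of $N$ contributes nothing. Let $v=\sum\xi_i\,\partial/\partial\xi_i$. The function $\tau$ is the derivative along $v$ of the local potential of $\omega_\infty$. Hence $\iota_v\omega_\infty=i\bar\partial\tau$, $V=\nabla v$ and $\iota_vR=-i\bar\partial V$. The operator $D=i\bar\partial-\iota_v$ therefore satisfies $D^2=0$ and $D\alpha=0$.

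On $N\setminus Z$ put $\rho=\log\|\xi\|^2$ and $\theta=\partial\rho$. Then $D\theta=\omega-\omega_{FS}-1$ is invertible and $\alpha=D(\theta\wedge\alpha/D\theta)$. In top degree this says that $\alpha$ is the exterior derivative of the $(m,m-1)$ component of $i\theta\wedge\alpha/D\theta$.

A level set $\{\rho=a\}$ is a circle bundle over $Z\times\PP^{c-1}$, and on it $-i\theta$ is a connection form with period $2\pi$. Let $\alpha^a$ be the form on $Z\times\PP^{c-1}$ given by the restriction of $\alpha$ to the horizontal spaces. Stokes' theorem gives
$$
\int_{a\le\rho\le b}\alpha=I(b)-I(a),\qquad
I(a):=2\pi\int_{Z\times\PP^{c-1}}\frac{\alpha^a}{1-\omega+\omega_{FS}} .
$$

Let $b\to+\infty$. On the horizontal spaces $\omega_\infty$ equals $(1-\tau)\omega+\tau\omega_{FS}$, which converges to a K\"ahler form on $Z\times\PP^{c-1}$. Only the components of $\alpha$ of bidegree at most $(m-1,m-1)$ enter $I(b)$, and each of their terms contains a factor $V$ or $\tau-\varepsilon$. By Lemma \ref{neck} these factors tend to $0$ while $R$ stays bounded. Hence $I(b)\to0$.

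Let $a\to-\infty$. Since $\alpha$ is smooth along $Z$, the form $\alpha^a$ tends to the pull-back of $\alpha|_Z$. Integration over $\PP^{c-1}$, where $\int\omega_{FS}^{c-1}=(2\pi)^{c-1}$, gives
$$
\int_N\alpha=(2\pi)^c\int_Z\frac{\alpha}{(\omega-1)^c}.
$$

Along $Z$ we have $\tau=0$ and $\omega_\infty|_Z=\omega$. The tangent bundle of $N$ splits there holomorphically and orthogonally as $T_Z\oplus L^{\oplus c}$, with $V=0\oplus\Id$. As a smooth bundle this sum is $T_A|_Z$, which is trivial. So $\tr R(T_Z)^r$ is cohomologous to $-c\,\omega^r$ for $r\ge1$, and in the cohomology of $Z$
$$
p_r(R-V)=c\,\big((\omega-1)^r-\omega^r\big)=(-1)^r\,c\,\big((1+y)^r-y^r\big),\qquad y:=-\omega .
$$
It follows that
$$
\int_N\alpha=\frac{(-1)^{m+1+c}\,(2\pi)^c}{(m+1-k)!}\int_Z\frac{\Phi_c(y)\,(y+\varepsilon)^{m+1-k}}{(1+y)^c}.
$$
Since $(2\pi)^c\int_Zy^{m-c}=(-1)^{m-c}\int_A\omega^m$, the lemma follows from \eqref{sigma}.\hfill$\Box$
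\\
\\
{\bf Passage to an arbitrary manifold.}
\\
Assume now that $\sigma_\Phi(m,c,\varepsilon)<0$. By \eqref{limit} and Lemma \ref{slope}, $E_\Phi(\varphi_t)\to-\infty$ on $A$. Let $A'$ be the product of $A$ with a flat torus of dimension $n-m$, and pull $\varphi_t$ back to $A'$. By \eqref{oneform} this multiplies $E_\Phi(\varphi_t)$ by the volume of the second factor. By \eqref{bounded}, $B_Q(\varphi_t)$ stays bounded on $A'$. So we can fix a potential $\phi=\varphi_t$ on $A'$ with
$$
(E_\Phi+B_Q)(\phi)<0 .
$$
We regard $\phi$ as a periodic function of $\zeta\in\C^n$, in linear coordinates in which the flat metric has matrix $\Id$.

Let $H$ be a constant Hermitian matrix close to $\Id$ and let $a\in[0,1]$. Then $a\phi$ is a K\"ahler potential for the flat metric $H$, with bounds uniform in $H$ and $a$. Compute $E_\Phi(a\phi)$ for this flat metric along the segment $s\mapsto sa\phi$, and integrate in $s$ first. This writes $(E_\Phi+B_Q)(a\phi)$ as the integral over $A'$ of a density $J(H,a,\zeta)$ with respect to Lebesgue measure. The function $J$ is continuous, and periodic in $\zeta$. Its mean $e(H,a)$ is continuous, and $e(\Id,1)<0$.

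We return to the manifold $(X,\omega)$ of the theorem. Inside the prescribed ball choose holomorphic coordinates $z$ in which the matrix $H(z)$ of $\omega$ satisfies $H(0)=\Id$. Choose a ball $B$ about $0$ so small that $e(H(z),1)$ is defined and negative on $\bar B$. Then choose $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$, equal to $1$ outside a subset of $B$ of measure so small that
\begin{equation}\label{negative}
\int_Be\big(H(z),\chi(z)\big)\,dz<0,
\end{equation}
where $dz$ is Lebesgue measure. Set
$$
\varphi_\lambda(z):=\lambda^{-2}\chi(z)\,\phi(\lambda z).
$$
Clearly $\|\varphi_\lambda\|_{C^l}=O(\lambda^{l-2})$. For $0\le s\le1$ the matrix of $\omega_{s\varphi_\lambda}$ is
$$
H(z)+s\chi(z)\,\phi_{\zeta\bar\zeta}(\lambda z)+O(\lambda^{-1}).
$$
So for large $\lambda$ these forms are K\"ahler and uniformly equivalent to $\omega$.

The same matrix represents $\lambda^2\omega_{s\varphi_\lambda}$ in the coordinates $\zeta=\lambda z$. At any given point, its derivatives in $\zeta$ of any fixed order differ by $O(\lambda^{-1})$ from those obtained by freezing $H(z)$ and $\chi(z)$ at that point. The same holds for the potential $\lambda^2\varphi_\lambda$.

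Multiplying a metric and a potential by $\lambda^2$ leaves $R$ and $V$ unchanged. It multiplies each of the forms
$$
\Phi'(R;V)\wedge\omega_\varphi^{[n+1-k]},\qquad\dot\varphi\,\Phi(R)\wedge\omega_\varphi^{[n-k]},\qquad Q(\omega_\varphi)\,\omega_\varphi^{[n]}
$$
by $\lambda^{2(n+1-k)}$, while $d\zeta=\lambda^{2n}dz$. The term containing $\mu_\Phi$ in \eqref{oneform} and the term $\int_BQ(\omega)\,\omega^{[n]}$ are bounded. Computing $E_\Phi$ along the segment $s\mapsto s\varphi_\lambda$, we obtain
$$
(E_\Phi+B_Q)(\varphi_\lambda)=\lambda^{2k-2}\int_B\Big(J\big(H(z),\chi(z),\lambda z\big)+O(\lambda^{-1})\Big)\,dz+O(1).
$$
Since $J$ is uniformly continuous and periodic in its last variable, the integral converges to the left side of \eqref{negative}. As $k\ge2$, we conclude that
$$
\lim_{\lambda\to\infty}\lambda^{2-2k}\,(E_\Phi+B_Q)(\varphi_\lambda)=\int_Be\big(H(z),\chi(z)\big)\,dz<0 .
$$
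\hfill$\Box$

\end{document}
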